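\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newcommand{\se}{\operatorname{se}}
\newcommand{\calC}{\mathcal{C}}
\let\le\leqslant
\let\ge\geqslant
\let\subset\subseteq

\begin{document}
\title{Forcing standard examples beyond the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blake, Hodor, Micek, Seweryn, and Trotter conjectured that, for every graph $H$, the dimension of a poset with an $H$-minor-free cover graph is bounded in terms of its standard example number. This is known when $H$ is planar. We prove a first non-planar case, $H=K_{3,3}$, by showing that such bounds survive gluing along small cuts. For posets with boundedly many minimal elements, we prove the conjecture for every $H$ that can be drawn with one crossing, including $K_5$. The full conjecture remains open. We also determine exactly which minor-closed classes of cover graphs force dimension to be bounded in terms of the number of minimal elements.
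\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All posets and graphs are finite. We take for granted the basic language of posets (cover graphs, linear extensions, and dimension~\cite{DM}) and of graph minors. We write $[n]$ for $\{1,\dots,n\}$. A unique minimal element of a poset is called its \emph{zero}.

For $n\ge2$, the \emph{standard example} $S_n$ consists of minimal elements $a_1,\dots,a_n$ and maximal elements $b_1,\dots,b_n$, with $a_i<b_j$ exactly when $i\ne j$. It has dimension~$n$. Let $\se(P)$ be the largest $n$ such that $P$ contains $S_n$ as a subposet, or $1$ if there is no such $n$. A class of posets is \emph{$\dim$-bounded} if the dimension of its members is bounded by a function of $\se$. This paper is mainly concerned with the following conjecture from~\cite{PD1}, which is restated as open in~\cite{PD2}.

\begin{conjecture}\label{con:minor}
For every graph $H$, the posets whose cover graphs exclude $H$ as a minor form a $\dim$-bounded class.
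\end{conjecture}

We do not prove the conjecture in full. We prove new cases of it, and we completely solve a companion problem on the number of minimal elements. The rest of this section recalls what is known and states our three main theorems. Section~\ref{sec:background} collects the tools, Section~\ref{sec:proofs} contains the proofs, and Section~\ref{sec:open} describes where the method stops.

Two constructions show that a planar cover graph does not bound dimension. Trotter's \emph{wheels}~\cite{Tro} have planar cover graphs, a zero, and large treewidth. The \emph{Kelly posets}~\cite{Kel} have planar cover graphs of treewidth at most~$3$ and many minimal elements. Both contain large standard examples.

Blake, Micek, and Trotter~\cite{BMT} proved that posets with a planar cover graph and a zero are $\dim$-bounded. Hodor and Trotter~\cite{HT} then showed that large dimension in this setting forces a large wheel. Their idea is to attach a standard example to two incomparable chains and to show that the attaching paths must cross like the lines of a grid. It follows that, for planar cover graphs, dimension is bounded in terms of treewidth and the number of minimal elements.

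Later, Blake, Hodor, Micek, Seweryn, and Trotter~\cite{PD1} proved $\dim$-boundedness for all planar cover graphs, and Joret, Micek, Pilipczuk, and Walczak~\cite{JMPW} proved it for cover graphs of bounded treewidth. By the grid theorem~\cite{RS5}, the latter result is Conjecture~\ref{con:minor} for planar $H$. To our knowledge, no non-planar $H$ has been treated. For gluing along cut vertices, Trotter, Walczak, and Wang~\cite{TWW} bounded the dimension of a poset in terms of the dimension of its blocks.

Consider a tree-decomposition with bags $X_u$. The \emph{adhesion sets at $u$} are the sets $X_u\cap X_v$, where $v$ is a neighbor of $u$. The \emph{torso} at $u$ is the graph induced on $X_u$, with each of these sets made into a clique. We speak of a \emph{$(k,r)$-decomposition} if every node $u$ has a set $Z_u\subset X_u$ of at most $k$ vertices such that the torso at $u$ minus $Z_u$ is planar, and every adhesion set at $u$ has at most $r$ vertices outside $Z_u$.

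\begin{theorem}\label{thm:sums}
For every $k$, the posets whose cover graphs have a $(k,2)$-decomposition are $\dim$-bounded. In particular, Conjecture~\ref{con:minor} holds for $H=K_{3,3}$.
\end{theorem}

Planar graphs have $(0,2)$-decompositions, and graphs of treewidth less than $k$ have $(k,2)$-decompositions. So Theorem~\ref{thm:sums} is a common generalization of the planar and the bounded treewidth cases. It also covers graphs that become planar after deleting $k$ vertices. The planar case is an ingredient of the proof.

\begin{theorem}\label{thm:crossing}
Let $H$ be a graph that can be drawn in the plane with at most one crossing, for instance $K_5$. There is a function $f$ such that every poset $P$ with $m$ minimal elements and an $H$-minor-free cover graph satisfies
\[\dim(P)\le m\cdot f(\se(P)).\]
\end{theorem}

The third theorem says when the standard example number can be dropped from such a bound. Let $Q_n$ be the poset generated by the relations
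\[c_0<\dots<c_n,\qquad d_n<\dots<d_0,\]
\[a_i<c_i,\qquad a_i<d_{i-1},\qquad c_{i-1}<b_i,\qquad d_i<b_i\qquad\text{for } i\in[n].\]
This is the Kelly example of order $n+2$ in the convention of~\cite{JMPW}. We have $a_i<b_j$ exactly when $i\ne j$, and the two chains are incomparable. Let $Q_n^0$ be $Q_n$ with a zero added, and let $Y_n$ be its cover graph. The zero is adjacent to $c_0,d_n,a_1,\dots,a_n$, and $Y_n$ has treewidth at most~$4$.

\begin{theorem}\label{thm:minimal}
Let $\calC$ be a minor-closed class of graphs. Among posets with cover graphs in $\calC$, dimension is bounded
\begin{enumerate}[label=\textup{(\roman*)}]
\item in terms of the number of minimal elements and the treewidth of the cover graph if and only if $\calC$ omits some $Y_n$;
\item in terms of the number of minimal elements alone if and only if $\calC$ omits some $Y_n$ and some planar graph.
\end{enumerate}
\end{theorem}

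Contracting the two chains shows that $Y_t$ has a $K_{3,t}$ minor. Hence the conclusion of Hodor and Trotter extends well beyond the plane.

\begin{corollary}
For cover graphs with no $K_{3,t}$ minor, and in particular for cover graphs on a fixed surface, dimension is bounded in terms of treewidth and the number of minimal elements.
\end{corollary}

The proof of Theorem~\ref{thm:minimal} turns the idea of~\cite{HT} into a dichotomy. Without planarity the attaching paths need not cross, but when they do not, they form a $Y_n$ minor. It starts from the Kelly subposets found in~\cite{JMPW}, where the classes of absolutely bounded dimension are characterized in a similar way.

Theorems~\ref{thm:sums} and~\ref{thm:crossing} follow from a general gluing result, Theorem~\ref{thm:gluing}. Two of its ingredients come from~\cite{JMPW}. One is Colcombet's theorem, which was brought to coloring problems by Bonamy and Pilipczuk~\cite{BP}. The other is enlarging a standard example by a pair attached to it from both sides. What is new is that the glued pieces may be arbitrarily large and complex.

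\section{Background material}\label{sec:background}

A \emph{witnessing path} in a poset is a path in the cover graph whose elements increase. For an element $x$ of $P$, let $P_x$ be the subposet on $\{y: x\le y\}$. It has a zero, and its cover graph is a subgraph of the cover graph of $P$. Every linear extension of $P_x$ can be placed on top of a linear extension of $P-P_x$. This gives the well-known inequality
\begin{equation}\label{eq:upsets}
\dim(P)\le\sum_{x\text{ minimal}}\dim(P_x).
\end{equation}

It will be convenient to work with a \emph{relation} $R\subset A\times B$, where $A$ and $B$ are disjoint finite sets. Related elements are called \emph{neighbors}. A \emph{restriction} of $R$ is the relation induced on subsets of $A$ and $B$. A \emph{gap} is a pair in $(A\times B)-R$.

An \emph{alternating cycle} is a cyclic sequence of at least two gaps $(a_i,b_i)$, with repetitions allowed, such that $(a_i,b_{i+1})\in R$ for all $i$. It is \emph{strict} if $(a_i,b_j)\in R$ only for $j=i+1$. A shortest alternating cycle within a given set of gaps is strict. A coloring of the gaps is \emph{proper} if no alternating cycle is monochromatic.

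Let $\dim(R)$ be the least positive number of colors in a proper coloring. Let $\se(R)$ be the largest $n\ge0$ for which there are $a_1,\dots,a_n\in A$ and $b_1,\dots,b_n\in B$ with $(a_i,b_j)\in R$ exactly when $i\ne j$. Neither parameter increases under restriction. If $A$ and $B$ are each split into at most $q$ parts, then $\dim(R)$ is at most $q^2$ times the largest dimension of a restriction to one part of $A$ and one part of $B$.

For a poset $P$, take two copies $x^-\in A$ and $x^+\in B$ of each element $x$, and let $R_P$ consist of the pairs $(x^-,y^+)$ with $x\le y$.

\begin{obs}\label{obs:split}
We have $\dim(P)\le\dim(R_P)$ and $\se(R_P)\le\max\{\se(P),2\}$.
\end{obs}
\begin{proof}
A set of incomparable pairs can be reversed in one linear extension exactly when it has no alternating cycle~\cite{TM}. This gives the first inequality.

For the second, let $n\ge3$ and suppose that $a_i\le b_j$ exactly when $i\ne j$. For $i\ne j$, the relation $a_i\le a_j$ would give $a_i\le b_i$, and $b_i\le b_j$ would give $a_j\le b_j$. For any $i,j$, the relation $b_j\le a_i$ would give $a_l\le a_i$ for $l\notin\{i,j\}$. So these $2n$ elements induce $S_n$.
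\end{proof}

We now state the results that we quote.

\begin{theorem}[\cite{PD1}]\label{thm:planar}
The class of all subposets of posets with planar cover graphs is $\dim$-bounded.
\end{theorem}

\begin{corollary}\label{cor:planar}
There is a non-decreasing function $g_0$ with the following property. Let $D$ be a planar acyclic digraph, and let $A$ and $B$ be disjoint sets of sources and sinks of $D$, respectively. If $R\subset A\times B$ is the reachability relation, then $\dim(R)\le g_0(\se(R))$.
\end{corollary}
\begin{proof}
Reachability in $D$ is a poset with a planar cover graph. Let $P$ be its subposet on $A\cup B$. The strict comparabilities of $P$ are the pairs of $R$, so $\se(P)\le\max\{\se(R),1\}$. Every gap of $R$ is an incomparable pair of $P$, so $\dim(R)\le\dim(P)$.
\end{proof}

\begin{theorem}[\cite{JMPW}]\label{thm:kelly}
For all $w$ and $N$, every poset of sufficiently large dimension whose cover graph has treewidth at most $w$ contains $Q_N$ as a subposet.
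\end{theorem}

\begin{theorem}[\cite{Wag,RS93}]\label{thm:structure}
Every $K_{3,3}$-minor-free graph has a tree-decomposition with adhesion sets of size at most~$2$ in which each torso is planar or has five vertices.

If $H$ can be drawn with at most one crossing, then there is $w$ such that every $H$-minor-free graph has a tree-decomposition with adhesion sets of size at most~$3$ in which each torso is planar or has treewidth at most $w$.
\end{theorem}

Finally, let $T$ be a rooted tree and $\Lambda$ a finite set. Suppose that every non-root node $v$ carries a map $\varphi_v\colon\Lambda\to\Lambda$. For a downward path $u=u_0,u_1,\dots,u_l=v$ with $l\ge1$, put $\varphi_{u,v}:=\varphi_{u_1}\circ\dots\circ\varphi_{u_l}$.

A \emph{split of order $h$} gives a value in $[h]$ to every node other than the root and the leaves. A pair $(u,v)$, with $u$ a proper ancestor of $v$, is a \emph{$j$-pair} if both nodes have value $j$ and no node between them has a larger value. The split is \emph{forward Ramseyan} if
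\[\varphi_{u,v}\circ\varphi_{u',v'}=\varphi_{u,v}\]
for every $j$ and all $j$-pairs $(u,v)$ and $(u',v')$. We use Colcombet's theorem~\cite{Col} in the form stated and proved in~\cite{JMPW}.

\begin{theorem}\label{thm:colcombet}
There is always a forward Ramseyan split of order at most $|\Lambda|^{|\Lambda|}$.
\end{theorem}

\section{The proofs of Theorems \ref{thm:sums}, \ref{thm:crossing}, and \ref{thm:minimal}}\label{sec:proofs}

\subsection{Gluing}
Let $R\subset A\times B$ be a relation and $T$ a rooted tree. Place each element of $A\cup B$ at a leaf, so that each leaf holds at most one element of $A$ and at most one of $B$. For a node $v$, let $A_v$ and $B_v$ be the sets of elements placed \emph{under} $v$, that is, in the subtree rooted at $v$. Let $R_v$ be the restriction of $R$ to $A_v\times B_v$.

A \emph{representation of width $q$} consists of such a tree, a set $\Lambda$ of $q$ labels, labelings $\lambda_v\colon A_v\cup B_v\to\Lambda$, and maps $\varphi_v\colon\Lambda\to\Lambda$, subject to two conditions.
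\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{r1} If $u$ is the parent of $v$, then $\lambda_u=\varphi_v\circ\lambda_v$ on $A_v\cup B_v$.
\item\label{r2} Elements of $A_v$ with the same label at $v$ have the same neighbors in $B-B_v$. The same holds with $A$ and $B$ exchanged.
\end{enumerate}

Let $u$ be a non-leaf node. Choose at most one element of $A$ and at most one element of $B$ under each child of $u$, and restrict $R$ to the chosen elements. Then add any set of pairs, each consisting of two chosen elements under the same child. We call the result a \emph{sample at $u$}.

Let $g$ be a non-decreasing function with positive integer values. The node $u$ is \emph{$g$-good} if $\dim(R')\le g(\se(R'))$ for every sample $R'$ at $u$. A representation is \emph{$g$-good} if all its non-leaf nodes are. Every restriction of $R$ inherits a $g$-good representation on the same tree.

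\begin{theorem}\label{thm:gluing}
For all $q$ and $g$ there is a non-decreasing function $f$ such that $\dim(R)\le f(\se(R))$ whenever $R$ has a $g$-good representation of width $q$.
\end{theorem}

We prepare the proof with three lemmas. To \emph{fill} a node $x$ is to add all of $A_x\times B_x$ to the relation.

\begin{lemma}\label{lem:fill}
If $R'$ is obtained from $R$ by filling nodes with pairwise disjoint subtrees, then $\se(R')\le4\se(R)$.
\end{lemma}
\begin{proof}
Regard the elements under each filled node as one block, and every other element as a block by itself. Let $(a_1,b_1),\dots,(a_n,b_n)$ witness $\se(R')=n$. For each $i$, the elements $a_i$ and $b_i$ lie in different blocks. Color the blocks red or blue at random. For some outcome, at least $n/4$ indices $i$ have $a_i$ red and $b_i$ blue. On the elements with these indices, $R$ and $R'$ agree.
\end{proof}

\begin{lemma}\label{lem:node}
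Let $u$ be a $g$-good node with $\se(R_u)\le s$. Suppose that every child $v$ of $u$ satisfies \ref{r2} and $\dim(R_v)\le m$. Then $\dim(R_u)\le 2q^2g(4s)\cdot m$.
\end{lemma}
\begin{proof}
Split $A_u$ and $B_u$ according to the label that an element has at the child above it. At the cost of a factor $q^2$, we may assume that, for each child $v$, all elements of $A_v$ have the same neighbors outside $v$, and so do all elements of $B_v$.

Choose $a^v\in A_v$ and $b^v\in B_v$ whenever these sets are non-empty. If $R_v$ has a gap, choose them to form a gap. Let $R^0$ be the restriction of $R$ to the chosen elements, and let $R^1$ be $R^0$ with all pairs $(a^v,b^v)$ added. Both are samples at $u$. By Lemma~\ref{lem:fill}, both have proper colorings with $g(4s)$ colors. We color the gaps of $R_u$ using two disjoint palettes.

A gap $(a,b)\in A_v\times B_w$ with $v\ne w$ receives the color of the gap $(a^v,b^w)$ of $R^1$. An alternating cycle of such gaps projects to an alternating cycle of $R^1$, so it is not monochromatic.

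A gap of $R_v$ receives two colors: its color in a proper $m$-coloring of $R_v$, and the color of $(a^v,b^v)$ in $R^0$. Consider an alternating cycle of such gaps. If it stays under one child, then the first color is not constant on it. Otherwise, replace each maximal run of gaps under one child $v$ by $(a^v,b^v)$. This gives an alternating cycle of $R^0$, so the second color is not constant.

In total we used at most $(m+1)g(4s)\le 2m\,g(4s)$ colors.
\end{proof}

Iterating Lemma~\ref{lem:node} loses a factor at every level of the tree. The next lemma pays for only three levels. Call a representation \emph{steady} if, whenever $u$ is the parent of $v$, all elements of $A_v$ have the same neighbors in $B-B_u$, and all elements of $B_v$ have the same neighbors in $A-A_u$.

\begin{lemma}\label{lem:steady}
Let $R$ have a steady $g$-good representation of width $q$, and let $\se(R)\le s$. Suppose that $c\ge1$, and that every restriction of $R$ with $\se\le s-1$ has dimension at most $c$. Then
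\[\dim(R)\le 3c\,\bigl(2q^2g(16s)\bigr)^3.\]
\end{lemma}
\begin{proof}
Call a node $v$ \emph{heavy} if $\dim(R_v)>c$. No leaf is heavy, and the ancestors of a heavy node are heavy. We may assume that the root, which has depth $0$, is heavy. The \emph{home} of a gap $p$ is the lowest heavy node having both elements of $p$ under it. Let $d(p)$ be the depth of the home. Let $u(p)$ be the ancestor of the home at depth $\max\{d(p)-2,0\}$.

\begin{claim}\label{claim:local}
Let $p_i=(a_i,b_i)$ be a gap on a strict alternating cycle. Then the four elements $a_{i-1},b_i,a_i,b_{i+1}$ lie under $u(p_i)$.
\end{claim}
\begin{proof}
We may assume that $d(p_i)\ge2$. Let $w$ be the home of $p_i$ and $w'$ its parent, so that $u(p_i)$ is the parent of $w'$.

Suppose that $a_{i-1}$ is not under $u(p_i)$. It is a neighbor of $b_i\in B_{w'}$, so by steadiness it is a neighbor of all of $B_{w'}$. By strictness, $(a_{i-1},b_{i+1})$ is a gap, and hence $b_{i+1}\notin B_{w'}$. Since $b_{i+1}$ is a neighbor of $a_i\in A_w$, steadiness makes it a neighbor of all of $A_w$.

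Thus the gap $(a_{i-1},b_{i+1})$ can be added to any witness for $\se(R_w)$. This gives $\se(R_w)\le s-1$, so $\dim(R_w)\le c$, although $w$ is heavy. The argument for $b_{i+1}$ is symmetric.
\end{proof}

For $d\ge0$ and a node $u$ of depth $\max\{d-2,0\}$, let $R^{u,d}$ be obtained from $R_u$ by filling all heavy nodes of depth $d+1$. By Lemma~\ref{lem:fill}, $\se(R^{u,d})\le4s$.

In $R^{u,d}$, the restriction to any node of depth $d+1$, or to any leaf, has dimension at most $c$. Nodes of depth at most $d+1$ still satisfy~\ref{r2}. Non-leaf nodes of depth at most $d$ are still $g$-good, because their samples in $R^{u,d}$ are samples in $R$. Applying Lemma~\ref{lem:node} on at most three levels, we obtain a proper coloring of $R^{u,d}$ with colors from $[M]$, where $M:=c\,(2q^2g(16s))^3$. Fix one such coloring for each $u$ and $d$.

Every gap $p$ of $R$ is still a gap of $R^{u(p),d(p)}$. Color $p$ by its color there, together with $d(p)\bmod 3$. Suppose that some strict alternating cycle $(p_i)$ is monochromatic, and let $d$ be the least value of $d(p_i)$. Call $p_i$ \emph{shallow} if $d(p_i)=d$. Otherwise $d(p_i)\ge d+3$, and we call $p_i$ \emph{deep}.

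The quadruples from Claim~\ref{claim:local} for consecutive gaps overlap. Therefore the whole cycle lies under one node $u$ of depth $\max\{d-2,0\}$, and $u(p_i)=u$ for all shallow gaps.

The quadruple of a deep gap lies under a heavy node of depth $d+1$. Let $p_i$ and $p_j$ be shallow gaps separated by a non-empty run of deep gaps. By the overlaps again, $a_i$ and $b_j$ lie under the same heavy node of depth $d+1$. Hence $(a_i,b_j)\in R^{u,d}$, and in particular $p_i\ne p_j$.

It follows that the shallow gaps form a monochromatic alternating cycle in $R^{u,d}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gluing}]
Put $f_0:=g$. For $h\ge1$ and $s\ge1$, define
\[f_h(0):=1,\qquad f_h(s):=3q^2f_h(s-1)\bigl(2q^2f_{h-1}(16s)\bigr)^3.\]
We show that $\dim(R)\le f_h(s)$ whenever $\se(R)\le s$ and $R$ has a $g$-good representation of width $q$ with a forward Ramseyan split of order $h$. By Theorem~\ref{thm:colcombet}, this suffices.

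We use induction on $h$, and for fixed $h$ on $s$. If $h=0$, then either $T$ is a single node or $R$ is itself a sample at the root. If $s=0$, then $R$ has no gaps. So let $h,s\ge1$.

Let $T^*$ be the tree formed by the root, the leaves, and the nodes of value $h$, with the ancestor relation of $T$. With the same labelings and the composed maps, it is a representation of $R$.

We claim that $T^*$ is $f_{h-1}$-good. Let $R'$ be a sample at a node $u$ of $T^*$. Let $T_u$ be the part of $T$ between $u$ and the children of $u$ in $T^*$. These children are the leaves of $T_u$, and each of them holds at most one element from each side of $R'$. The relations $R'$ and $R$ differ only on pairs held by a single leaf of $T_u$. So the old labelings make $T_u$ a representation of $R'$, and each of its samples is a sample of the original representation. Thus $T_u$ is $g$-good. It inherits a forward Ramseyan split of order $h-1$, and the claim follows by induction.

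Next we make $T^*$ steady. Let $E$ be the set of all maps $\varphi_{u,v}$, where $u$ is a proper ancestor of $v$ and both have value $h$. All these pairs $(u,v)$ are $h$-pairs, so $\rho\circ\sigma=\rho$ for all $\rho,\sigma\in E$. For labels $x,y$, write $x\sim y$ if $\rho(x)=\rho(y)$ for all $\rho\in E$. Then $\sigma(x)\sim x$ for all $\sigma\in E$. By~\ref{r1}, the labels of an element at all the nodes of value $h$ above it lie in one class of $\sim$.

Split $A$ and $B$ according to this class, treating elements with no such node arbitrarily. Restrict $R$ to one part of $A$ and one part of $B$. Let $u$ be the parent of $v$ in $T^*$. If $u$ is the root or $v$ is a leaf, then steadiness at $v$ is trivial. Otherwise both nodes have value $h$. The remaining elements of $A_v$ then have equivalent labels at $v$, and hence equal labels at $u$. The same holds for $B_v$. By~\ref{r2}, the representation $T^*$ of the restriction is steady.

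By induction on $s$, Lemma~\ref{lem:steady} applies with $c=f_h(s-1)$ and with $f_{h-1}$ in place of $g$. Summing over at most $q^2$ restrictions gives $\dim(R)\le f_h(s)$.
\end{proof}

\subsection{Planar pieces}
Let $P$ be a poset with cover graph $G$, and consider a rooted $(k,3)$-decomposition of $G$. For each node $u$, fix a plane graph $H_u$ on $X_u-Z_u$ that contains the torso minus $Z_u$.

For a child $v$ of $u$, put $J_v:=X_u\cap X_v$ and $C_v:=J_v-Z_u$. At the root, let $J$ be empty. Let $V_v$ be the union of the bags in the subtree of $v$. Every path of $G$ from $V_v$ to a bag outside this subtree meets $J_v$.

We call the decomposition \emph{tidy} if the following conditions hold.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item\label{t1} For every element $x$ of $P$, there is a designated leaf with bag $\{x\}$.
\item\label{t2} Let $v$ be a child of $u$ with $|C_v|=3$. Then the triangle $C_v$ bounds a face of $H_u$, and no other child $w$ of $u$ has $C_w=C_v$. Moreover, for every $y\in V_v$ there is $x\in C_v$ with $x\le y$.
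\end{enumerate}

\begin{lemma}\label{lem:tidy}
For every $k$, the posets with a tidy $(k,3)$-decomposition are $\dim$-bounded.
\end{lemma}
\begin{proof}
Place $x^-$ and $x^+$ at the designated leaf of $x$. At a node $v$, label $x^-$ by its sign and the set $\{y\in J_v:x\le y\}$. Label $x^+$ by its sign and the set $\{y\in J_v:y\le x\}$. Since $|J_v|\le k+3$, numbering the vertices of each $J_v$ lets us use one set of $2^{k+4}$ labels.

Witnessing paths that enter or leave the subtree of $v$ meet $J_v$. Hence~\ref{r2} holds, and the label at $v$ determines the label at its parent. We obtain a representation of $R_P$. By Theorem~\ref{thm:gluing} and Observation~\ref{obs:split}, it suffices to show that it is $(4^kg_0)$-good.

Let $R'$ be a sample at $u$, with elements $a^v$ and $b^v$ chosen under the children $v$ (some may be absent). When comparing them in $P$, we identify them with the elements that they copy. Split the $a^v$ according to the set $\{z\in Z_u:a^v\le z\}$, and the $b^v$ according to $\{z\in Z_u:z\le b^v\}$. This gives at most $4^k$ restrictions, and we consider one of them, still denoted by $R'$. If its two sets intersect, then it has no gaps. So assume that they are disjoint. Then every witnessing path from some $a^v$ to some $b^w$ avoids $Z_u$.

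Define an acyclic digraph $D$ on the vertices of $H_u$, together with the $a^v$ and $b^v$ as new vertices. Its arcs are:
\begin{itemize}
\item $x\to y$, if $xy$ is an edge of $H_u$ and $x<y$;
\item $a^v\to x$, if $x\in C_v$ and $a^v\le x$;
\item $x\to b^v$, if $x$ is a maximal element of $\{y\in C_v:y\le b^v\}$;
\item $a^v\to b^v$, if $(a^v,b^v)\in R'$.
\end{itemize}

If $a^v$ reaches $b^w$ in $D$, then clearly $(a^v,b^w)\in R'$. Conversely, let $(a^v,b^w)\in R'$ with $v\ne w$, and take a witnessing path from $a^v$ to $b^w$. Its first vertex in $X_u$ lies in $C_v$, and its last vertex in $X_u$ lies in $C_w$. Two consecutive vertices of the path in $X_u$ are adjacent in $G$ or lie in a common adhesion set, so they are adjacent in $H_u$. Since $C_w$ is a clique of $H_u$, it follows that $a^v$ reaches $b^w$ in $D$. Thus $R'$ is the reachability relation of $D$.

It remains to see that $D$ is planar. Suppose first that $|C_v|=3$. We claim that one of the six possible arcs between $\{a^v,b^v\}$ and $C_v$ is absent. Otherwise, by~\ref{t2}, some $x\in C_v$ satisfies $x\le a^v\le y\le b^v$ for all $y\in C_v$. Then $x$ is not maximal in $C_v$, so the arc $x\to b^v$ is absent after all.

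Hence the graph on $C_v\cup\{a^v,b^v\}$ is contained in $K_5$ minus an edge with exactly one end in $C_v$. That graph has a drawing in which $C_v$ bounds a face. We can therefore draw $a^v$ and $b^v$ in the face of $H_u$ bounded by $C_v$. By~\ref{t2}, these faces are distinct for distinct children.

Each remaining child contributes a graph on at most four vertices, glued along a clique of size at most two. This preserves planarity. Corollary~\ref{cor:planar} now gives $\dim(R')\le g_0(\se(R'))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
Take a $(k,2)$-decomposition. For each element $x$, attach a new leaf with bag $\{x\}$ to a node containing $x$. Root the tree at any original node. Now \ref{t1} holds and \ref{t2} is vacuous, so Lemma~\ref{lem:tidy} applies. By Theorem~\ref{thm:structure}, every $K_{3,3}$-minor-free graph has a $(5,2)$-decomposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crossing}]
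By~\eqref{eq:upsets}, we may assume that $P$ has a zero. Take the decomposition from Theorem~\ref{thm:structure}, with $w\ge2$. Replace each non-planar torso by a tree-decomposition of it of width at most $w$. This is possible because every adhesion set is a clique of the torso, and so lies in one of the new bags. For the new nodes put $Z_u:=X_u$. For the other nodes, which we call \emph{planar}, put $Z_u:=\emptyset$ and let $H_u$ be a plane drawing of the torso.

While some $H_u$ has a triangle with vertices on both of its sides, replace $u$ by two adjacent planar nodes. Each of them takes the triangle and one side. Every old adhesion set at $u$ is a clique of $H_u$, so it fits into one of the two bags. When this process ends, every triangle of every $H_u$ bounds a face.

Add the designated leaves as before, and root the tree at an original or newly split node whose bag contains the zero. Whenever several children of a planar node have the same adhesion set $C$ of size three, insert a common parent for them, with bag $C$ and with $Z:=C$.

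Now $|C_v|=3$ can only happen when the parent of $v$ is planar, and then $C_v=J_v$. A witnessing path from the zero to any $y\in V_v$ meets $J_v$, which gives the last part of~\ref{t2}. We have a tidy $(w+1,3)$-decomposition, and Lemma~\ref{lem:tidy} applies.
\end{proof}

\subsection{Crossing or not crossing}
The next lemma replaces the topological argument of~\cite{HT}. We use the following standard fact. Suppose that a graph has two families of $t$ paths, each family consists of disjoint paths, and every path of one family meets every path of the other. Then the treewidth is at least $t-1$, since the unions of one path from each family form a bramble of order at least $t$~\cite{ST}.

\begin{lemma}\label{lem:dichotomy}
For all $w$ and $n$ there is $N$ with the following property. If a poset $P$ has a zero and contains $Q_N$, then its cover graph has treewidth greater than $w$ or has a $Y_n$ minor.
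\end{lemma}
\begin{proof}
Let $C$ be a witnessing path through $c_0,\dots,c_N$, and let $D$ be a witnessing path through $d_N,\dots,d_0$. No element of $C$ is comparable with an element of $D$, since otherwise $c_0\le d_0$ or $d_N\le c_N$.

For $i\in[N]$, we define four paths.
\begin{itemize}
\item $U_i$ follows a witnessing path from $a_i$ to $c_i$, and stops just before its first vertex $p_i$ on $C$.
\item $V_i$ follows a witnessing path from $a_i$ to $d_{i-1}$, and stops just before its first vertex $q_i$ on $D$.
\item $U'_i$ is the part of a witnessing path from $c_{i-1}$ to $b_i$ after its last vertex $p'_i$ on $C$.
\item $V'_i$ is the part of a witnessing path from $d_i$ to $b_i$ after its last vertex $q'_i$ on $D$.
\end{itemize}
These paths are non-empty. They avoid $C\cup D$, because $C$ and $D$ are incomparable. Since $a_i\not\le b_i$, the sets $U_i\cup V_i$ and $U'_i\cup V'_i$ are disjoint. For the same reason $p'_i<p_i$ and $q'_i<q_i$. For $i<j$ we also have $p_i\le p'_j$ and $q_j\le q'_i$.

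Each of the four families consists of disjoint paths. Indeed, for $i<j$, a common vertex of the $i$th and the $j$th path would give, respectively,
\[a_j\le c_i,\qquad a_i\le d_{j-1},\qquad c_{j-1}\le b_i,\qquad d_i\le b_j,\]
and none of these holds in $Q_N$.

Color each pair $i<j$ by the set of ordered pairs of families $(F,F')$ such that $F_i$ meets $F'_j$. If $N$ is large enough, then Ramsey's theorem gives a homogeneous set $I$ of size $\max\{n,2w+4\}$.

Suppose that the color of $I$ contains some $(F,F')$. Take the paths $F_i$ for the first $w+2$ indices of $I$, and the paths $F'_j$ for the last $w+2$. Every path of the first kind meets every path of the second kind, so the treewidth is greater than $w$.

Otherwise, paths with different indices in $I$ are disjoint. Choose $i_1<\dots<i_n$ in $I$. Cut $C$ at one edge between $p'_{i_r}$ and $p_{i_r}$ for each $r\in[n]$, and cut $D$ at one edge between $q'_{i_r}$ and $q_{i_r}$ for each $r\in[n]$. The resulting subpaths, together with the sets $U_{i_r}\cup V_{i_r}$ and $U'_{i_r}\cup V'_{i_r}$, are the branch sets of a model of the cover graph of $Q_n$.

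Every vertex of this model is at or above an element of the antichain $M:=\{c_0,d_N,a_{i_1},\dots,a_{i_n}\}$. Take witnessing paths from the zero to the elements of $M$, and delete their last vertices. Their union is connected and is adjacent to every element of $M$. Each of its vertices is strictly below an element of $M$, so it is disjoint from the model. This last branch set completes a $Y_n$ minor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
The poset $Q_n^0$ has a zero and dimension at least $n$, and its cover graph $Y_n$ has treewidth at most~$4$. The wheels have a zero, planar cover graphs, and unbounded dimension. So the stated conditions are necessary.

Suppose that $Y_n\notin\calC$. Let $P$ have a zero and a cover graph in $\calC$ of treewidth at most $w$. By Lemma~\ref{lem:dichotomy}, $P$ does not contain $Q_N$, where $N$ depends only on $w$ and $n$. By Theorem~\ref{thm:kelly}, $\dim(P)$ is bounded in terms of $w$ and $n$. Together with~\eqref{eq:upsets}, this proves (i).

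If $\calC$ also omits a planar graph, then it has bounded treewidth~\cite{RS5}, and (ii) follows.
\end{proof}

\section{Open problems}\label{sec:open}

Conjecture~\ref{con:minor} remains open for $H=K_5$ when the number of minimal elements is unrestricted. Our proof fails at a single configuration. A cut may consist of three pairwise incomparable elements, with a common lower bound and a common upper bound on the same side of the cut. The two bounds cannot be drawn in one face. A zero excludes this configuration, but in general one has to answer the following question.

\begin{question}
Let $D$ be a plane acyclic digraph. In some of its faces, choose three boundary vertices, and add a source with arcs to all three and a sink with arcs from all three. Is Corollary~\ref{cor:planar} still true for the resulting digraphs?
\end{question}

For larger $H$, one must also deal with torsos that have handles and vortices. Theorem~\ref{thm:gluing} makes no assumption about the shape of the pieces, so it applies as soon as their samples are under control.

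Finally, our bounds are very large. In the plane, the dimension of a poset with a zero is at most linear in the treewidth of its cover graph~\cite{HT}.

\begin{question}
Fix $t$. For posets with a zero and a $K_{3,t}$-minor-free cover graph, is dimension at most linear in treewidth?
\end{question}

\end{document}
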